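\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\struct}{\mathcal{O}}
\newcommand{\Esh}{\mathcal{E}}
\newcommand{\Fsh}{\mathcal{F}}
\newcommand{\sh}[1]{\mathcal{#1}}
\newcommand{\mf}{\mathfrak}
\newcommand{\shTor}{\mathcal{T}\!{\it or}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\depth}{depth}

\title{A Kleiman-Bertini theorem for algebraic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a semiabelian variety defined over $\Qbar$, and let $V$ be a subvariety that lies in no proper algebraic subgroup. We prove that one dense open subset of $V$ is transverse to all algebraic subgroups of $X$ at once. This extends the Zilber-Pink theorem from excess intersections to tangencies, in every dimension. We deduce the Kleiman-Bertini theorem, in both its classical and its homological form, for $SL_n(\Z)$ acting on $\Gm^n$ or on a power of an elliptic curve. We also prove the Bell-Satriano-Sierra conjecture for automorphisms of abelian varieties. The proofs use the recently established Zilber-Pink theorem and truncated Vojta inequality.
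\end{abstract}
\maketitle

\section{Introduction}\label{sec-introduction}
We work over an algebraically closed field $k$ of characteristic $0$. Varieties are irreducible, and subvarieties are locally closed.

Two coherent sheaves $\Fsh$ and $\Esh$ on a variety $X$ are {\em homologically transverse} if $\shTor_j^X(\Fsh,\Esh)=0$ for all $j\geq 1$. This paper grows out of the following theorem of Sierra.

\begin{theorem}\label{thm-Sierra}
{\em \cite[Theorem~1.2]{S1}}
Suppose that an algebraic group $G$ acts on a variety $X$. A coherent sheaf $\Fsh$ is homologically transverse to all orbit closures if and only if, for each coherent sheaf $\Esh$, the translate $g\Fsh$ is homologically transverse to $\Esh$ for all $g$ in a dense open subset of $G$.
\end{theorem}

The transitive case is due to Miller and Speyer \cite{MS}. The corresponding statement for ordinary transversality of smooth subvarieties is the theorem of Kleiman \cite{Kl}, as extended by Speiser \cite{Sp}. Each of these results comes from applying generic flatness or generic smoothness to the algebraic family of translates.

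One would like such theorems for discrete groups of automorphisms, where there is no algebraic family. The basic example is $SL_n(\Z)$ acting on $\Gm^n$ by monomial maps. Here $gW$ is transverse to $Y$ exactly when $W\times Y$ is transverse to the graph of $g$, and this graph is a subtorus. So what is needed is a Bertini theorem in which algebraic subgroups replace linear spaces. There are only countably many subgroups, their degrees are unbounded, and none of them can be deformed. Our main result is that generic smoothness nevertheless holds for all of them simultaneously.

\begin{theorem}\label{thm-main}
Let $X$ be a semiabelian variety defined over $\Qbar$. Let $V\subseteq X$ be a subvariety over $k$ that lies in no proper algebraic subgroup. Then there is a smooth dense open subset $V^\circ\subseteq V$ that is transverse to every algebraic subgroup of $X$.
\end{theorem}

A subgroup of codimension greater than $\dim V$ is transverse to $V^\circ$ only if it misses $V^\circ$. In that range Theorem~\ref{thm-main} is the Zilber-Pink theorem. The new content concerns subgroups that are expected to meet $V$: on $V^\circ$ all these intersections are smooth.

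This gives the exact analogue of the theorems of Speiser and Sierra for the basic example.

\begin{theorem}\label{thm-SL}
Let $X=E^n$, where $n\geq 2$ and $E$ is $\Gm$ or an elliptic curve defined over $\Qbar$. For a smooth closed subvariety $W\subsetneq X$, the following are equivalent:
\begin{enumerate}
\item $W$ contains no torsion point;
\item For each smooth subvariety $Y\subseteq X$, there is a dense Zariski open subset $U\subseteq SL_n$ such that $gW$ is transverse to $Y$ for all $g\in U\cap SL_n(\Z)$.
\end{enumerate}
Likewise, a coherent sheaf $\Fsh$ is locally free at all torsion points if and only if, for each coherent $\Esh$, there is such a $U$ for which $g\Fsh$ is homologically transverse to $\Esh$ for all $g\in U\cap SL_n(\Z)$.
\end{theorem}

The orbit closures of $SL_n(\Z)$ are $X$ and the finite orbits of torsion points, so (1) says that $W$ is transverse to the orbit closures. Note that $U$ is open in a group that does not act on $X$. A version for other groups is given in Section~\ref{sec-generalizations}.

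Tangencies with subgroups were studied by March\'e and Maurin \cite{MM} for curves in $\Gm^2$, and by Ballini, Capuano and Ottolini \cite{BCO} for curves in split semiabelian varieties. The work of Amoroso, Sombra and Zannier \cite{ASZ} on multiple roots of sparse polynomials concerns tangencies between a hypersurface of $\Gm^n$ and one-parameter subgroups. Fuchs, Mantova and Zannier \cite{FMZ} proved a Bertini theorem for subtori that concerns irreducibility rather than smoothness. There are also results for curves in abelian schemes \cite{CDMZ,Ot,UU}, which our theorem does not cover.

The proof of Theorem~\ref{thm-main} rests on two theorems from 2026, which we quote and do not reprove: the Zilber-Pink theorem \cite{O1,O2} and Vojta's truncated inequality in bounded degree \cite{O3}. Neither mentions tangencies. We use the first to show that, on an open set, the points of tangency have bounded degree over a number field. We use the second to show that a general point of bounded degree is not a point of tangency. The second step takes place over a number field, and this is why $X$ is assumed to be defined over $\Qbar$.

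Sierra was led to Theorem~\ref{thm-Sierra} by a question about a single automorphism $\sigma$. For certain idealizer rings to be left Noetherian, one needs a subscheme $W$ whose iterates $\sigma^nW$ are {\em critically transverse}: each closed subscheme is homologically transverse to all but finitely many of them. She conjectured a criterion for this in terms of invariant subschemes \cite[Conjecture~5.15]{S2}, and we prove it for two classes of automorphisms in Section~\ref{sec-iterates}. Bell, Satriano and Sierra \cite{BSS} then conjectured that the vanishing of $\shTor$ along iterates is eventually periodic. They proved this for automorphisms of smooth surfaces and for automorphisms lying in an algebraic group. Bell \cite{Be} has disproved it for endomorphisms, and asks about automorphisms. We settle the case of abelian varieties. Call a function on $\Z$ {\em nearly periodic} if it agrees with a periodic function outside a finite set, and use the same word for a subset of $\Z$ whose indicator function is nearly periodic.

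\begin{theorem}\label{thm-BSS}
Let $X$ be any abelian variety over $k$, and let $\sigma$ be an automorphism of the variety $X$. For all coherent sheaves $\Fsh$, $\Esh$ and all $j\geq 1$, the set of $n\in\Z$ with $\shTor_j^X(\sigma^n\Fsh,\Esh)\neq 0$ is nearly periodic. For all closed subsets $W$ and $Y$, the function $n\mapsto\dim(\sigma^nW\cap Y)$ is nearly periodic.
\end{theorem}

We end with some notation. Semiabelian varieties are written additively, and subgroups are algebraic. A {\em torsion coset} is a translate of a connected subgroup by a torsion point. We write $\mf x,\mf h,\mf b,\ldots$ for the Lie algebras of subgroups or cosets $X,H,B,\ldots$, and we regard all tangent spaces as subspaces of $\mf x$. For $p\in X$, let $H_p$ be the identity component of the smallest subgroup containing $p$. Thus $H_p$ is the smallest connected subgroup containing a nonzero multiple of $p$. A smooth $V$ is transverse to every subgroup exactly when
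\[ T_pV+\mf h_p=\mf x \quad\text{for all } p\in V.\]
Finally, $g\Fsh$ is the pushforward of $\Fsh$ by an automorphism $g$, and $\dim\emptyset=-\infty$.

\section{Generalizations}\label{sec-generalizations}
In this section $X$ is a semiabelian variety defined over $\Qbar$. We first give a form of Theorem~\ref{thm-main} that discards no points. It says that transversality to torsion cosets is controlled by finitely many linear conditions.

\begin{theorem}\label{thm-finite}
Let $V$ be a smooth subvariety of $X$, and let $\Fsh$ be a coherent sheaf on $X$. There is a finite set $\sh C$ of torsion cosets with the following property. Suppose that $H$ is a torsion coset, that $p\in H$, and that $\mf h+\mf c=\mf x$ for every $C\in\sh C$ containing $p$. Then:
\begin{enumerate}
\item If $p\in V$, then $H$ and $V$ are transverse at $p$;
\item $\shTor_j^X(\Fsh,\struct_H)_p=0$ for all $j\geq 1$.
\end{enumerate}
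\end{theorem}

Say that two subspaces of a vector space are in {\em general position} if they span it or meet in $0$. If $\mf h\cap\mf c=0$, then $H\cap C$ consists of torsion points. So we obtain a Bertini theorem at once.

\begin{corollary}\label{cor-Bertini}
Let $V$ be a smooth subvariety of $X$. In the Grassmannian of $s$-planes in $\mf x$ there is a dense open set $U$ such that every torsion coset $H$ with $\mf h\in U$ is transverse to $V$ at all non-torsion points. \qed
\end{corollary}

For example, let the Laurent polynomial $f$ define a smooth hypersurface of $\Gm^n$, and let $s\leq n$. For all integer matrices $(a_1,\ldots,a_n)\in M_{s\times n}(\Z)$ outside a proper Zariski closed set, the hypersurface $f(t^{a_1},\ldots,t^{a_n})=0$ in $\Gm^s$ is smooth away from torsion points.

Now let $\Gamma$ be a group of automorphisms of the algebraic group $X$, and let $G$ be its Zariski closure in $GL(\mf x)$. For $g\in G$, let $\mf d_g\subseteq\mf x\oplus\mf x$ be the graph of $g$. We call $\Gamma$ {\em mobile} if, for each connected subgroup $C\subseteq X\times X$, the open set of $g\in G$ with $\mf d_g$ and $\mf c$ in general position is dense in $G$. This is a condition of linear algebra.

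\begin{theorem}\label{thm-mobile}
Suppose that $\Gamma$ is mobile. For a coherent sheaf $\Fsh$ on $X$, the following are equivalent:
\begin{enumerate}
\item $\Fsh$ is locally free at every torsion point;
\item For each coherent sheaf $\Esh$, there is a dense open $U\subseteq G$ such that $g\Fsh$ is homologically transverse to $\Esh$ for all $g\in U\cap\Gamma$.
\end{enumerate}
Similarly, a smooth closed subvariety $W\subsetneq X$ contains no torsion point if and only if, for each smooth subvariety $Y$, there is a dense open $U\subseteq G$ such that $gW$ is transverse to $Y$ for all $g\in U\cap\Gamma$.
\end{theorem}

Take $\Fsh$ to be the skyscraper sheaf at a non-torsion point and $\Esh$ the structure sheaf of its orbit closure. The theorem then shows that the orbit is dense. So (1) is precisely the condition on orbit closures in Theorem~\ref{thm-Sierra}.

\section{Proofs}\label{sec-proofs}
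We prove Theorems~\ref{thm-main}, \ref{thm-finite}, \ref{thm-mobile} and \ref{thm-SL}, in that order. We start by stating the two results on which they depend.

\begin{theorem}[Zilber-Pink]\label{thm-ZP}
Let $Y$ be a closed subvariety of a semiabelian variety $X$ over $k$. There is a finite union of proper subgroups of $X$ that contains, for every torsion coset $C$, every component of $Y\cap C$ of dimension greater than $\dim Y-\codim C$.
\end{theorem}

This is the formulation of Zilber \cite{Zi}. For abelian varieties over $\Qbar$ it is proved in \cite{O1}. The semiabelian case follows from the theorem for mixed Shimura varieties \cite{O2}, by \cite[Theorem~7.12]{GH}. The passage from $\Qbar$ to $k$ is in \cite{BD,DO}.

\begin{theorem}[Vojta's inequality]\label{thm-Vojta}
{\em \cite{O3}}
Let $Y$ be a smooth projective variety over a number field $K$, with a simple normal crossings divisor $\partial$ and an ample height $h$. Fix a finite set $S$ of places, an integer $D\geq 1$, and $\epsilon>0$. Then all $y\in Y(\Qbar)$ with $[K(y):K]\leq D$, outside a proper closed subset, satisfy
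\[ h_{K_Y+\partial}(y)\leq N^{(1)}_S(\partial,y)+d(y)+\epsilon h(y)+O(1).\]
\end{theorem}

Here $N_S^{(1)}$ is the truncated counting function and $d$ is the normalized logarithmic discriminant, as in \cite{Vo}. We need only a weak consequence. Suppose that $K_Y+\partial$ is big, and choose a model over $\struct_{K,S}$. Then, outside a proper closed subset, the points of degree at most $D$ satisfy
\begin{equation}\label{eq-Vojta}
 h(y)\leq c\Bigl(1+\sum_v\log Nv\Bigr).
\end{equation}
The sum runs over the primes $v\notin S$ that ramify in $K(y)$ or lie below a prime where $y$ meets $\partial$. This follows from Kodaira's lemma and the usual bound for the different of an extension of bounded degree.

In the next four lemmas, $k=\Qbar$. The first is a uniform version of Theorem~\ref{thm-ZP}. The device of obtaining uniformity from cartesian powers goes back to Zilber \cite{Zi}.

\begin{lemma}\label{lem-uniform}
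Let $B$ be a semiabelian variety, embedded in a projective space, and let $\delta\geq 1$. There are an integer $N$ and finitely many proper connected subgroups $B_j\subset B$ with the following property. Let $Z\subseteq B$ be a closed subvariety of degree at most $\delta$, and let $H\subseteq B$ be a connected subgroup such that $Z\to B/H$ is not dominant. Then $Z\cap(H+B_\tors)$ is covered by at most $N$ cosets of the $B_j$.
\end{lemma}
\begin{proof}
We may fix $d=\dim Z$. The subvarieties $Z$ in question belong to an algebraic family of finite type, whose base has dimension $e$, say. Put $n=e+1$, and let $Y\subseteq B^n$ be the closure of the union of all the $Z^n$. Then $\dim Y\leq nd+e$. Apply Theorem~\ref{thm-ZP} to each component of $Y$, and call the resulting proper subgroups $G_1,\ldots,G_m\subset B^n$.

Let $\Sigma=Z\cap(H+B_\tors)$ and $r=\codim H$. Take $p_1,\ldots,p_n\in\Sigma$. Since $Z\to B/H$ is not dominant, each component of $Z\cap(p_i+H)$ has dimension at least $d-r+1$. So $(p_1,\ldots,p_n)$ lies on a component of $Y\cap\prod_i(p_i+H)$ of dimension at least
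\[ n(d-r+1)>\dim Y-nr.\]
As $\prod_i(p_i+H)$ is a torsion coset of codimension $nr$, we conclude that $\Sigma^n\subseteq\bigcup_jG_j$.

For each $j$, choose a factor of $B^n$ that is not contained in $G_j$, and let $B_j'\subsetneq B$ be its intersection with $G_j$. Suppose that $m+1$ points of $\Sigma$ are pairwise incongruent modulo every $B_j'$. Of the $(m+1)^n$ tuples formed from them, each $G_j$ contains at most $(m+1)^{n-1}$. This is impossible. Hence $\Sigma$ is covered by $m^2$ cosets of the $B_j'$, and we take $B_j$ to be the identity component of $B'_j$.
\end{proof}

We turn to heights. If $Q=\Gm^t$, let $|y|$ be the sum of the Weil heights of the coordinates of $y\in Q$. If $Q$ is an abelian variety, let $|y|$ be the square root of the N\'eron-Tate height for a symmetric ample divisor. In both cases $|\cdot|$ is a norm on $Q(\Qbar)\otimes\Q$, and each endomorphism of $Q$ is bounded for this norm.

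\begin{lemma}\label{lem-short}
Let $Q$ be a torus or an abelian variety, and let $\eta>0$. There is a finite set of connected subgroups of $Q$ such that, for every $y\in Q$, either $H_y$ belongs to this set or some $\phi\in\End Q$ satisfies $0<|\phi y|<\eta|y|$.
\end{lemma}
\begin{proof}
Suppose that $y$ is not torsion and that there is no such $\phi$. Let $e_1,\ldots,e_n$ be a $\Z$-basis of $\End Q$, and choose $c$, depending only on $Q$, with $|e_iy|\leq c|y|$. Let $\Lambda$ be the lattice $(\End Q)y$ modulo torsion, and let $r$ be its rank. After renumbering, $e_1y,\ldots,e_ry$ are linearly independent.

Fix $i>r$, and consider the $(M+1)^{r+1}$ combinations of $e_1y,\ldots,e_ry,e_iy$ with coefficients in $\{0,\ldots,M\}$. Put $m=\lfloor ncM/\eta\rfloor+1$. For a suitable $M$, depending only on $Q$ and $\eta$, we have $(M+1)^{r+1}>m^r$. So two of the combinations differ by $m\lambda$ with $\lambda\in\Lambda$. Then $|\lambda|\leq ncM|y|/m<\eta|y|$, which forces $\lambda=0$. We obtain a relation with coefficients bounded by $M$, and it must involve $e_i$.

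These $n-r$ relations span $I\otimes\Q$, where $I=\{\phi\in\End Q:\phi y\text{ is torsion}\}$. So there are finitely many possibilities for $I$. Every connected subgroup of $Q$ is the identity component of the kernel of an endomorphism. Hence $H_y$ is the identity component of the common kernel of $I$.
\end{proof}

Now write the semiabelian variety $X$ as an extension
\[ 0\longrightarrow T\longrightarrow X\stackrel{\pi}{\longrightarrow}A\longrightarrow 0, \qquad T=\Gm^t.\]
Let $K$ be a number field over which this sequence and all endomorphisms of $A$ are defined. Then every connected subgroup $H\subseteq X$ is defined over $K$. Indeed, $T_H=(H\cap T)^0$ and $\pi(H)$ are defined over $K$, and $H/T_H$ is the largest abelian subvariety of $\pi^{-1}\pi(H)/T_H$.

For each abelian subvariety $A_0\subseteq A$, there is a smallest connected subgroup $\widetilde{A}_0\subseteq X$ with image $A_0$. To see this, suppose that $H_1$ and $H_2$ both have image $A_0$. Then each $\pi^{-1}(A_0)/H_i$ is a torus, so $\pi^{-1}(A_0)/(H_1\cap H_2)$ is affine. Its quotient $A_0/\pi(H_1\cap H_2)$ is therefore trivial.

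Fix $D\geq 1$ and a nonnegative Weil height $h$ on $X$. Let $S$ be a finite set of places of $K$, containing the archimedean places and those of residue characteristic at most $D!\,[K:\Q]+1$. We take $S$ so large that $X$ extends over $\struct_{K,S}$ to an extension $\sh X$ of an abelian scheme $\sh A$ by $\Gm^t$. For $p\in X(\Qbar)$ put
\[ R(p)=\sum_v\log Nv,\]
where $v\notin S$ runs over the primes that ramify in $K(p)$ or lie below a prime at which $p$ is not integral. The next lemma is the key estimate. It plays the role that the small radical of a high power plays in applications of the $abc$ inequality.

\begin{lemma}\label{lem-radical}
There is a constant $c$ with the following property. For every $0<\eta<1$ there is a finite set $\sh B$ of nonzero connected subgroups of $X$ such that
\[ R(p)\leq c\,\eta\,h(p)+c \]
whenever $[K(p):K]\leq D$ and $H_p$ contains no member of $\sh B$.
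\end{lemma}
\begin{proof}
Fix a norm $\|\cdot\|$ on the cocharacter lattice $\Z^t$ of $T$. Let $\sh B$ consist of:
\begin{itemize}
\item the images of the nonzero cocharacters of norm at most $1/\eta$;
\item the nonzero subgroups of $T$ provided by Lemma~\ref{lem-short};
\item the groups $\widetilde A_0$, for the nonzero subgroups $A_0\subseteq A$ provided by Lemma~\ref{lem-short}.
\end{itemize}
Let $p$ be as in the statement, and let $L$ be the Galois closure of $K(p)$ over $K$. Then $[L:K]\leq D!$. Below, $w$ is a prime of $L$ not above $S$, with completion $L_w$ and ring of integers $\struct_w$. The letter $c$ denotes constants independent of $p$ and $\eta$.

We first consider the primes where $p$ is not integral. Since $A(L_w)=\sh A(\struct_w)$ and $\sh X(\struct_w)\to\sh A(\struct_w)$ is onto, we have $X(L_w)=T(L_w)+\sh X(\struct_w)$. So the valuation $T(L_w)\to\Z^t$ extends to a homomorphism
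\[ \nu_w:X(L_w)\to\Z^t \]
with kernel $\sh X(\struct_w)$. Cover $\sh A$ by finitely many open sets that trivialize the torsor $\sh X$, and let $u_i$ be the corresponding $T$-valued fiber coordinates. For each $w$, the vector $\nu_w(p)$ is the valuation of one of the $u_i(p)$. Since $u_i(p)$ has height at most $c(h(p)+1)$, we get
\begin{equation}\label{eq-val}
 \sum_w\|\nu_w(p)\|\log Nw\leq c(h(p)+1).
\end{equation}

We claim that the cocharacter $\nu_w(p)$ has image in $H_p$. The map $H_p\to\pi(H_p)$ is smooth, and $\pi(H_p)(L_w)$ is compact. So the image of the open subgroup $H_p(L_w)\cap\sh X(\struct_w)$ has finite index in $\pi(H_p)(L_w)$. Hence some nonzero multiple of $p$ is the sum of an integral point and a point of $(H_p\cap T)(L_w)$. Every character of $T$ that is trivial on $H_p\cap T$ therefore annihilates $\nu_w(p)$, which proves the claim.

By the choice of $\sh B$, each nonzero $\nu_w(p)$ has norm greater than $1/\eta$. By \eqref{eq-val}, the primes where $p$ is not integral contribute at most $c\eta(h(p)+1)$ to $R(p)$.

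Next let $v\notin S$ ramify in $K(p)$, with $p$ integral at all primes above $v$. There are a prime $w$ above $v$ and an element $\tau$ of its inertia group such that $q=\tau(p)-p$ is nonzero. This point reduces to $0$ at $w$. There are fewer than $D$ possible points $q$, so we may fix one and bound $\sum\log Nw$ over the primes at which it reduces to $0$. We may assume that there is at least one such prime. We have $h(q)\leq c(h(p)+1)$. We also have $H_q\subseteq H_p$, because $H_p$ is defined over $K$.

If $\pi(q)\neq 0$, put $Q=A$ and $y=\pi(q)$. Otherwise put $Q=T$ and $y=q$. Then $y\neq 0$, and $y$ reduces to $0$ wherever $q$ does. By the choice of $S$, the absolute ramification index of $w$ is less than $\ell-1$, where $\ell$ is its residue characteristic. So the kernel of reduction is torsion-free, and $y$ is not torsion.

The group $H_y$ is not in the finite set of Lemma~\ref{lem-short}. Otherwise $H_q$ would contain a member of $\sh B$, namely $H_y$ if $Q=T$, and $\widetilde{H}_y$ if $Q=A$. So there is $\phi\in\End Q$ with $0<|\phi y|<\eta|y|$. The point $\phi y$ is nonzero, and it reduces to $0$ wherever $y$ does. By Liouville's inequality,
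\[ \sum\log Nw\leq c(h(\phi y)+1)\leq c(\eta h(y)+1)\leq c\eta h(p)+c.\]
Adding the contributions proves the lemma.
\end{proof}

\begin{lemma}\label{lem-degree}
Let $V\subseteq X$ be a closed subvariety of positive dimension whose stabilizer is finite, and let $D\geq 1$. There are a dense open $V'\subseteq V$ and a finite set $\sh B$ of nonzero connected subgroups such that $H_p$ contains a member of $\sh B$ for every $p\in V'$ with $[K(p):K]\leq D$.
\end{lemma}
\begin{proof}
Choose a resolution $\widetilde V\to V$, and write $\widetilde V=Y\setminus\partial$, with $Y$ smooth and projective and $\partial$ a simple normal crossings divisor. Since the stabilizer is finite, $K_Y+\partial$ is big \cite{Ii,Ab}. After enlarging $K$ and $S$, the map $\widetilde V\to X$ extends to a proper morphism of models over $\struct_{K,S}$. So a point of $\widetilde V$ does not meet $\partial$ at any prime where its image in $X$ is integral.

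By \eqref{eq-Vojta}, there is a dense open subset of $V$ on which all points of degree at most $D$ satisfy $h(p)\leq c'(R(p)+1)$. Apply Lemma~\ref{lem-radical} with $cc'\eta\leq 1/2$. Those of these points for which $H_p$ contains no member of $\sh B$ then have bounded height. By Northcott's theorem they are finite in number, and we remove them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $V$ is closed. We first treat the case $k=\Qbar$, by induction on $\dim X$. If $V$ is a point $p$, then $H_p=X$ and there is nothing to prove. So let $\dim V>0$. Call $p\in V^\sm$ a {\em point of tangency} if $T_pV+\mf h_p\neq\mf x$.

{\em Step 1: quotients.} Let $B$ be a nonzero connected subgroup. The closure $\overline V$ of the image of $V$ in $X/B$ lies in no proper subgroup, so the theorem holds for it. Let $V_B\subseteq V^\sm$ be a dense open set that maps smoothly to $\overline V{}^\circ$. The formation of $H_p$ commutes with passage to quotients. Therefore
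\begin{equation}\label{eq-quot}
 T_pV+\mf h_p+\mf b=\mf x\quad\text{for all }p\in V_B.
\end{equation}
If some such $B$ stabilizes $V$, then $\mf b\subseteq T_pV$, and we may take $V^\circ=V_B$. So assume that the stabilizer of $V$ is finite.

{\em Step 2: the points of tangency have bounded degree.} For a connected subgroup $B$, a point $q\in X$, and a linear subspace $\mf t\subseteq\mf x$, put
\[ Z(B,q,\mf t)=\{x\in B:\ q+x\in V^\sm,\ T_{q+x}V+\mf t\neq\mf x\}.\]
For fixed $B$, these sets form a constructible family. So the components of their closures are bounded in number and have degree at most some $\delta_B$.

We construct a finite set $\sh L$ of connected subgroups. Begin with $X$. Whenever $B\neq 0$ is in $\sh L$, add the subgroups $B_j$ that Lemma~\ref{lem-uniform} provides for $B$ and $\delta_B$. The process stops, because dimensions drop. Let $V_1$ be the intersection of the $V_B$ over the nonzero $B\in\sh L$. For a connected subgroup $H$, put
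\[ \Sigma_H=\{p\in V_1\cap(H+X_\tors):\ T_pV+\mf h\neq\mf x\}.\]
We claim that for each $B\in\sh L$, the number of points of $\Sigma_H$ in a coset of $B$ is bounded independently of $H$ and of the coset. We use induction on $\dim B$, the case $B=0$ being trivial.

Let $B\neq 0$, let $q\in\Sigma_H$, and put $H'=(H\cap B)^0$. Suppose that $p=q+x\in\Sigma_H$ with $x\in B$. A nonzero multiple of $x$ lies in $H'$, so $x\in H'+B_\tors$. Let $Z$ be a component of $Z(B,q,\mf h)$ through $x$. We show that $Z\to B/H'$ is not dominant.

If it were dominant, generic smoothness would give $T_zZ+(\mf h\cap\mf b)=\mf b$ for general $z\in Z$. Since $T_zZ\subseteq T_{q+z}V$, this would imply
\[ T_{q+z}V+\mf h+\mf b=T_{q+z}V+\mf h\neq\mf x.\]
The condition $T_{q+z}V+\mf h+\mf b\neq\mf x$ is closed on $Z$, so it would hold at $z=x$. But $p\in V_B$ and $\mf h_p\subseteq\mf h$, so this contradicts \eqref{eq-quot}.

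Lemma~\ref{lem-uniform} now applies to the closure of $Z$. It shows that $\Sigma_H\cap(q+B)$ is covered by a bounded number of cosets of smaller members of $\sh L$. The claim follows.

Taking $B=X$, we find $D$ such that $|\Sigma_H|\leq D$ for all $H$. Enlarge $K$ so that $V$ and $V_1$ are defined over it. Every $H$ is defined over $K$, so every $\Sigma_H$ is stable under $\operatorname{Gal}(\Qbar/K)$. A point of tangency $p\in V_1$ belongs to $\Sigma_{H_p}$. Hence $[K(p):K]\leq D$.

{\em Step 3: conclusion over $\Qbar$.} Take $V'$ and $\sh B$ from Lemma~\ref{lem-degree} for this $D$, and put
\[ V^\circ=V_1\cap V'\cap\bigcap_{B\in\sh B}V_B.\]
Suppose that $p\in V^\circ$ is a point of tangency. It has degree at most $D$, so $H_p$ contains some $B\in\sh B$. Then \eqref{eq-quot} reads $T_pV+\mf h_p=\mf x$, a contradiction.

{\em Step 4: arbitrary $k$.} Here we use the argument of Kleiman \cite{Kl}. There are varieties $P$ and $\sh V\subseteq X\times P$ over $\Qbar$ such that $V$ is the fiber of $\sh V$ over a $k$-point $s$ lying over the generic point of $P$. Let $V_0$ be the closure of the image of $\sh V$ in $X$. It lies in no proper subgroup, so we have an open set $V_0^\circ$ as above. Let $\sh V^\circ\subseteq\sh V$ be a dense open set that is smooth over $P$ and maps smoothly to $V_0^\circ$. Let $V^\circ$ be its fiber over $s$.

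Every subgroup $H$ is defined over $\Qbar$, since its torsion points are dense. The scheme $\sh V^\circ\times_XH$ is empty, or smooth of codimension $\codim H$ in $\sh V^\circ$. By generic smoothness, its fiber over $s$ is empty, or smooth of the same codimension in $V^\circ$. So $V^\circ$ is transverse to $H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Let $Z$ be a subvariety of $X$, and let $C$ be the smallest torsion coset containing it. Translate by a torsion point and apply Theorem~\ref{thm-main} inside $C$. This gives $T_pZ+\mf h_p=\mf c$ on a smooth dense open subset of $Z$. By Noetherian induction, we may partition $X$ into finitely many smooth subvarieties $V_i$, contained in torsion cosets $C_i$, such that
\[ T_pV_i+\mf h_p=\mf c_i\quad\text{for all }p\in V_i.\]
We may arrange that $V$ is a union of strata. We may also arrange that the projective dimension of the stalks of $\Fsh$ is a constant $\rho_i$ on the scheme $V_i$, where we assign the value $0$ to the zero module. Let $\sh C=\{C_i\}$.

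Let $H$ and $p$ be as in the statement, and let $O$ be the complement of those $C_i$ that do not contain $p$. If $x\in O\cap H\cap V_i$, then $\mf h_x\subseteq\mf h$, and so $T_xV_i+\mf h=\mf c_i+\mf h=\mf x$. Thus $H$ is transverse to every stratum on $O$. This proves (1).

Suppose that (2) fails. Let $\xi\in O$ be a generic point of the support of $\bigoplus_{j\geq 1}\shTor_j^X(\Fsh,\struct_H)$, and say $\xi\in V_i$. Localizing at the generic point of $V_i$ shows that $\rho_i\leq\codim V_i$. By transversality,
\[ \depth\struct_{H,\xi}=\dim\struct_{H,\xi}\geq\codim V_i\geq\rho_i.\]
Tensor a minimal free resolution of $\Fsh_\xi$ with $\struct_{H,\xi}$. The result is a free complex of length at most $\rho_i$ whose higher homology has finite length. By the acyclicity lemma of Peskine and Szpiro \cite[\S1.4]{BH}, this homology vanishes. This contradicts the choice of $\xi$.
\end{proof}

For an automorphism $g$ of $X$, let $\Delta_g\subseteq X\times X$ be its graph. Identifying $\Delta_g$ with $X$ by the second projection, we have
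\begin{equation}\label{eq-diag}
 \shTor_j^{X\times X}(\Fsh\boxtimes\Esh,\struct_{\Delta_g})\cong\shTor_j^X(g\Fsh,\Esh).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-mobile}]
(1) $\Rightarrow$ (2). Apply Theorem~\ref{thm-finite} to $\Fsh\boxtimes\Esh$ on $X\times X$. Let $U$ be the dense open set of $g\in G$ for which $\mf d_g$ is in general position with $\mf c$ for all $C\in\sh C$. Let $g\in U\cap\Gamma$ and $x\in X$.

If $x$ is not torsion, then each $C\in\sh C$ through $(x,gx)$ has $\mf c\cap\mf d_g\neq 0$, and hence $\mf c+\mf d_g=\mf x\oplus\mf x$. By Theorem~\ref{thm-finite} and \eqref{eq-diag}, the higher $\shTor$ sheaves vanish at $gx$. If $x$ is torsion, they vanish at $gx$ because $\Fsh$ is free at $x$.

(2) $\Rightarrow$ (1). Let $\Esh$ be the structure sheaf of the finite group $X[m]$. Since $\Gamma$ is dense in $G$, some $g\Fsh$ with $g\in\Gamma$ is free at all points of $X[m]$. As $g$ permutes these points, the same is true of $\Fsh$.

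The statement about $W$ is proved in the same way. For one direction, apply Theorem~\ref{thm-finite}(1) to $W\times Y$. For the other, let $Y$ run over the points of $X[m]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-SL}]
We must check that $SL_n(\Z)$ is mobile. Its Zariski closure $SL_n$ is irreducible. Every subspace of $k^n\oplus k^n$ contains or is contained in one of dimension $n$. So it suffices to show that each $n$-dimensional subspace $\{(\alpha u,\beta u):u\in k^n\}$ meets some $\mf d_g$ with $g\in SL_n$ only in $0$. In other words, $f(g)=\det(\beta-g\alpha)$ should not vanish identically on $SL_n$.

The polynomial $f$ is nonzero on the space of all matrices, and its degree is at most the rank of $\alpha$. If it vanishes on $SL_n$, then it is divisible by the irreducible polynomial $\det g-1$. In that case $\alpha$ is invertible, and $\det(\beta\alpha^{-1}-g)$ is a nonzero constant multiple of $\det g-1$. Setting $g=0$ shows that $\beta\alpha^{-1}$ is invertible. But then $\det(\beta\alpha^{-1}-g)$ has a nonzero linear term, which $\det g-1$ does not have for $n\geq 2$.
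\end{proof}

\section{Intersections of iterates}\label{sec-iterates}
We now return to the iterates of one automorphism. We use the Skolem-Mahler-Lech theorem in the following form: if $u\in GL_N(k)$, then the set of $n\in\Z$ for which $u^n$ lies in a given constructible set is nearly periodic.

\begin{lemma}\label{lem-cyclic}
An automorphism $\sigma$ of the algebraic group $X$ generates a mobile group in each of the following cases:
\begin{enumerate}
\item $X$ is a simple abelian variety and $\sigma$ has infinite order;
\item $X=E^n$, where $n\geq 3$ and $E$ is $\Gm$ or an elliptic curve without complex multiplication, and $\sigma\in SL_n(\Z)$ has characteristic polynomial with Galois group $S_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A nonzero proper connected subgroup $C\subset X\times X$ is isogenous to $X$. So $C\cap\Delta_{\sigma^m}$ is finite unless $C=\Delta_{\sigma^m}$, and this happens for at most one $m$. Every component of $G$ contains infinitely many powers of $\sigma$, so $\langle\sigma\rangle$ is mobile.

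(2) The multiplicative relations among the eigenvalues of $\sigma$ form an $S_n$-stable lattice containing $(1,\ldots,1)$. Its rank is not $n$, since otherwise the eigenvalues would be roots of unity and the Galois group would be abelian. So it is $\Z(1,\ldots,1)$. Choose eigencoordinates on $\mf x$ that are permuted by the Galois group. In these coordinates $G$ is the diagonal torus $t_1\cdots t_n=1$.

Connected subgroups of $X\times X$ correspond to rational subspaces of $\mf x\oplus\mf x$. As before, it suffices to treat a rational subspace $\mf c$ of dimension $n$. Let $\alpha_i$ and $\beta_i$ be the restrictions to $\mf c$ of the eigencoordinates of the two summands. Suppose that
\[ (\beta_1-t_1\alpha_1)\wedge\cdots\wedge(\beta_n-t_n\alpha_n)=\sum_{I\subseteq\{1,\ldots,n\}}c_I\prod_{i\in I}t_i \]
vanishes on $G$. By independence of characters, $c_I=0$ for $0<|I|<n$, and $c_\emptyset=-c_{\{1,\ldots,n\}}$.

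By Galois symmetry, the dimension of the span of $\{\alpha_j,\beta_j:j\in J\}$ depends only on $|J|$. It is submodular in $J$, hence concave in $|J|$, and it equals $n$ for $|J|=n$. So it is at least $|J|$. By Rado's theorem on independent transversals \cite{Ra}, some $c_I$ is nonzero. Hence the $\alpha_i$ and the $\beta_i$ are both bases.

Write $\beta_i=\sum_jb_{ij}\alpha_j$. The matrix $(b_{ij})$ is invertible, and its proper principal minors vanish. Since $n\geq 3$, we get $b_{ii}=0$ and $b_{12}b_{21}=0$. But the off-diagonal entries are Galois conjugate, so they all vanish. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor-critical}
Let $X$ be defined over $\Qbar$, let $\sigma$ be as in Lemma~\ref{lem-cyclic}, and let $W\subsetneq X$ be a closed subscheme. The iterates $\sigma^mW$ are critically transverse if and only if $W$ contains no torsion point. If moreover $W$ is a smooth subvariety without torsion points, then each smooth subvariety is transverse to all but finitely many $\sigma^mW$.
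\end{corollary}
\begin{proof}
The powers of $\sigma$ in an infinite arithmetic progression are dense in a union of components of $G$. By the Skolem-Mahler-Lech theorem, a dense open subset of $G$ therefore contains $\sigma^m$ for all but finitely many $m$. Now apply Theorem~\ref{thm-mobile}.
\end{proof}

The proper invariant closed subsets are here finite sets of torsion points. So Corollary~\ref{cor-critical} proves Sierra's criterion for these automorphisms, along with its analogue for ordinary transversality.

It remains to prove Theorem~\ref{thm-BSS}. The proof uses the abelian case of Theorem~\ref{thm-ZP}, but not Theorem~\ref{thm-Vojta}. For this reason $X$ need not be defined over $\Qbar$.

\begin{proof}[Proof of Theorem~\ref{thm-BSS}]
Write $\sigma(x)=\alpha x+a$, with $\alpha$ a group automorphism. Replace $X$ by $X\times X$ and $\sigma$ by $(x,y)\mapsto(\alpha x+y,y)$. Replace $\Fsh$, $\Esh$, $W$, $Y$ by $\Fsh\boxtimes k_a$, $\Esh\boxtimes\struct_X$, $W\times\{a\}$, $Y\times X$, where $k_a$ is the skyscraper sheaf at $a$. We may thus assume that $\sigma$ is a group automorphism. Write $\Delta_n$ for the graph of $\sigma^n$ and $\mf d_n$ for its Lie algebra. We claim that
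\begin{equation}\label{eq-claim}
 n\mapsto\dim(V\cap\Delta_n)\text{ is nearly periodic for every closed }V\subseteq X\times X.
\end{equation}

Taking $V=W\times Y$ gives the second assertion of the theorem. To deduce the first, put $\sh M=\Fsh\boxtimes\Esh$ and $d=\dim X$. The graph $\Delta_n$ is locally cut out by a regular sequence of length $d$, so the left side of \eqref{eq-diag} is Koszul homology. By depth sensitivity and rigidity \cite[\S1.6]{BH}, it is nonzero exactly when $j\leq q_n$, where $q_n$ is the maximum of $d-\depth\sh M_\xi$ over the scheme points $\xi$ of $\Delta_n\cap\operatorname{Supp}\sh M$. By the Auslander-Buchsbaum formula,
\[ q_n=\max_{0\leq i\leq 2d}\bigl(i+\dim(P_i\cap\Delta_n)\bigr)-d,\]
where $P_i$ is the closed subset of $\operatorname{Supp}\sh M$ on which $\pd\sh M_\xi\geq i$. So $q_n$ is nearly periodic by \eqref{eq-claim}.

We now prove \eqref{eq-claim}. Apply Theorem~\ref{thm-ZP} to each closed subvariety inside the smallest torsion coset containing it, and use Noetherian induction. This partitions $V$ into finitely many smooth subvarieties $V_i$, contained in torsion cosets $C_i=\tau_i+B_i$ with $\tau_i$ torsion, such that every component of $V_i\cap\Delta_n$ has dimension
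\[ e_i(n)=\dim V_i-\dim B_i+\dim(\mf b_i\cap\mf d_n).\]
Let $I(n)$ be the set of $i$ for which both of the following hold:
\begin{enumerate}
\item[(a)] $C_i$ meets $\Delta_n$;
\item[(b)] $V_i\to C_i/(B_i\cap\Delta_n)^0$ is dominant.
\end{enumerate}
If $V_i$ meets $\Delta_n$, then $i\in I(n)$, because the map in (b) has a fiber component of the expected dimension. Conversely, let $i\in I(n)$. The closure $\overline V_i$ is projective, so it maps onto the quotient in (b), and all fibers have dimension at least $e_i(n)$. By (a), one of these fibers lies in $\Delta_n$. Therefore
\[ \dim(V\cap\Delta_n)=\max_{i\in I(n)}e_i(n).\]

Condition (b) says that $T_pV_i+(\mf b_i\cap\mf d_n)=\mf b_i$ for some $p\in V_i$. This condition, and the value of $e_i(n)$, depend constructibly on $\sigma^n\in GL(\mf x)$. So both are nearly periodic.

Condition (a) says that $\tau_i\in B_i+\Delta_n$. We may test this on each primary component of $\tau_i$. So let $\tau$ be a point of order $\ell^b$, with $\ell$ prime. The Tate module $T_\ell(B_i+\Delta_n)$ is the saturated sublattice of $T_\ell(X\times X)$ that is rationally spanned by $T_\ell B_i$ and the graph of $\sigma^n$. Whether $\tau\in B_i+\Delta_n$ depends only on the reduction of this sublattice modulo $\ell^b$.

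We use Skolem's $\ell$-adic interpolation, as in \cite{BSS}. Choose $N\geq 1$ with $\sigma^N\equiv 1\pmod{\ell^2}$ on $T_\ell X$. On a residue class $n=n_0+Nz$, the entries of $\sigma^n$ are given by elements of the Tate algebra $\Q_\ell\langle z\rangle$. This ring is a principal ideal domain, and its nonzero elements have finitely many zeros in $\Z_\ell$. Choose a maximal subset of the spanning vectors that is independent over $\Q_\ell\langle z\rangle$, and divide its Pl\"ucker coordinates by their greatest common divisor. We obtain a continuous map from $\Z_\ell$ to the $\Z_\ell$-points of a Grassmannian, whose value at $z$ is $T_\ell(B_i+\Delta_n)$ for all but finitely many integers $z$. Its reduction modulo $\ell^b$ is locally constant on the compact group $\Z_\ell$, and hence periodic. Thus (a) is nearly periodic, and \eqref{eq-claim} follows.
\end{proof}

\end{document}
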